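\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\XX{{\mathfrak X}}
\def\uu{{\mathfrak u}}
\def\mm{{\mathfrak m}}
\def\OOO{\mathcal{O}}

\begin{document}
\title{Singularities of non-reductive algebraic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear algebraic group with a non-trivial character over an algebraically closed field of characteristic zero. Consider the weights of a maximal torus on the Lie algebra of the unipotent radical of $G$. We prove that all normal algebraic monoids with unit group $G$ are Cohen--Macaulay if and only if no linear relation among these weights has coefficients of both signs. In this case all such monoids are spherical varieties. If the weights satisfy $d+2$ independent relations, then every reduced equidimensional singularity of dimension $d$ occurs, up to a smooth factor, on a monoid with unit group $G$.
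\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. By a \emph{monoid} we mean an irreducible affine variety $M$ with an associative multiplication morphism $M\times M\to M$ that has a unit. The invertible elements of $M$ form a connected linear algebraic group $G$, the \emph{unit group} of $M$. An irreducible normal algebraic monoid that is not affine is a fiber bundle over an abelian variety whose fiber is an affine monoid~\cite{BR}, so it has no new singularities.

Our purpose is to determine the groups $G$ such that every normal monoid with unit group $G$ is Cohen--Macaulay. Tori have this property by Hochster's theorem~\cite{Ho}. In 1983 Renner~\cite{Re} established it for $\mathrm{GL}_2$, $\mathrm{SL}_2\times\GG_m$ and $\mathrm{PGL}_2\times\GG_m$. It is now known for all reductive groups. Indeed, a normal monoid with reductive unit group is a spherical variety, and spherical varieties have rational singularities, see~\cite{Po}, \cite[Section~15]{Ti}. Rittatore~\cite{Ri2} proved that such monoids are Cohen--Macaulay in any characteristic.

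Much less is known when the unipotent radical $U$ of $G$ is non-trivial. Arzhantsev and Kotenkova~\cite{AK} showed that a normal equivariant embedding of $\GG_m^r\times\GG_a$ always carries one more $\GG_m$-action, which makes it a toric variety. The normal monoids whose unit group is a non-commutative semidirect product $\GG_m^r\ltimes\GG_a$ are toric as well; they are classified by Zaitseva~\cite{Za}. We know of no earlier treatment of the question for general $U$, and of no earlier example of a normal monoid that is not Cohen--Macaulay.

Here the question is answered for all $G$. If $G$ has no non-trivial characters, then the only monoid with unit group $G$ is $G$ itself, so we leave this case aside. Let $\alpha_1,\ldots,\alpha_s$ be the weights of a maximal torus of $G$ on $\Lie U$, listed with multiplicities. A \emph{relation} is a vector $a\in\ZZ^s$ with $a_1\alpha_1+\ldots+a_s\alpha_s=0$. We call it \emph{mixed} if it has both a positive and a negative coordinate. The main result (Theorem~\ref{tmain}) is the following alternative. If there is no mixed relation, then every normal monoid with unit group $G$ is spherical under a suitable reductive group, and so has rational singularities. If there is a mixed relation, then some normal monoid with unit group $G$ is not Cohen--Macaulay. The first half rests on an additional $\GG_m$-action, which generalizes the one found in~\cite{AK}.

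With more relations, all restrictions on singularities disappear. Denote by $c(G)$ the rank of the lattice of relations. Theorem~\ref{tmurphy} says that every reduced equidimensional singularity of dimension at most $c(G)-2$ occurs, up to a smooth factor, on a monoid with unit group $G$. Thus already commutative monoids satisfy Murphy's law in the sense of Vakil~\cite{Va}, to the extent that irreducible varieties can.

In Section~\ref{sec2} we recall the connection between monoids and group embeddings and introduce coordinates on the big cell of $G$. Groups without mixed relations are treated in Section~\ref{sec3}. Section~\ref{sec4} is devoted to one normal threefold that is not Cohen--Macaulay; it is a monoid with unit group $\GG_m\times\GG_a^2$.

Section~\ref{sec5} provides a way to construct monoids with a given unit group and a given open subset. The point is that after a monomial change of coordinates on the big cell, invariance under $G\times G$ reduces to invariance under a torus. This construction yields arbitrary singularities in Section~\ref{sec6}. In Section~\ref{sec7} we apply it to the threefold of Section~\ref{sec4}, complete the classification, and discuss examples.

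\section{Monoids and the big cell} \label{sec2}

Let $G$ be a connected linear algebraic group. By~\cite{Ri1}, monoids with unit group $G$ are the same as irreducible affine $(G\times G)$-varieties containing $G$, with the action by left and right multiplication, as an open orbit. Equivalently, they are the spectra of finitely generated $(G\times G)$-invariant subalgebras $A\subseteq\KK[G]$ such that $G\to\Spec A$ is an open embedding. In particular, the normalization of a monoid is a monoid with the same unit group.

Any monoid $M$ is a closed submonoid of a matrix algebra, and $G$ is the subset of $M$ where the determinant does not vanish. So $M=G$ whenever the character group $\XX(G)$ is trivial.

A normal variety with an action of a connected reductive group is \emph{spherical} if a Borel subgroup has an open orbit on it. As mentioned above, a spherical variety has rational singularities, and hence it is Cohen--Macaulay.

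Fix a Levi decomposition $G=L\ltimes U$ and a maximal torus $T\subseteq L$, and put $\uu=\Lie U$. A decomposition $\uu=\bigoplus_{k\geqslant1}\uu_k$ into $L$-submodules is called an \emph{admissible grading} if
$$
[\uu_k,\uu_l]\subseteq\bigoplus_{j\geqslant k+l}\uu_j\quad\text{for all } k,l.
$$
For instance, one may take for $\uu_k$ an $L$-invariant complement to the $(k+1)$-st term of the lower central series in the $k$-th term. We call such a grading \emph{standard}.

Given an admissible grading, choose a basis $e_1,\ldots,e_s$ of $\uu$ such that $e_i$ has $T$-weight $\alpha_i$ and lies in $\uu_{d_i}$ for some $d_i\geqslant1$. The dual coordinates $x_1,\ldots,x_s$ become coordinates on $U$ via the isomorphism $\exp\colon\uu\to U$. For $a\in\ZZ^s$ we write $x^a=x_1^{a_1}\cdots x_s^{a_s}$.

\begin{lemma} \label{linv}
Every left-invariant or right-invariant vector field on $U$ is a linear combination of fields $x^a\,\partial/\partial x_j$ with $d_j>\sum_i a_id_i$.
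\end{lemma}

\begin{proof}
By the Campbell--Hausdorff formula, an invariant field with value $e_k$ at the unit has the form $X\mapsto\sum_{n\geqslant0}\gamma_n(\ad X)^ne_k$ with rational coefficients $\gamma_n$. So each of its terms satisfies $d_j\geqslant d_k+\sum_i a_id_i$.
\end{proof}

Choose a system of positive roots of $L$ with respect to $T$. Let $N$ and $N^-$ be the maximal unipotent subgroups of $L$ corresponding to the positive and the negative roots. The preimage $\Omega\subseteq G$ of the open subset $N^-TN\subseteq L=G/U$ is called the \emph{big cell}. The map
$$
N^-\times\uu\times T\times N\to\Omega,\qquad (n^-,X,t,n)\mapsto n^-\exp(X)\,t\,n,
$$
is an isomorphism. We use it to identify
$$
\KK[\Omega]=\KK[N^-\times N]\otimes\KK[T]\otimes\KK[x_1,\ldots,x_s].
$$
The big cell is a principal open subset: $\KK[\Omega]=\KK[G][f^{-1}]$, where $f$ is the highest matrix coefficient of a simple $L$-module with a regular highest weight. Under the identification above, $f$ is a character of $T$.

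\section{The spherical case} \label{sec3}

In this section we assume that $G$ has no mixed relations.

\begin{lemma} \label{lnomix}
The group $U$ is commutative, and the lattice of relations is either zero or generated by one vector with non-negative coordinates.
\end{lemma}

\begin{proof}
Take a standard grading. If $e_k$ occurs in $[e_i,e_j]$, then $d_k\geqslant d_i+d_j$, so $k\ne i,j$ and the relation $\alpha_i+\alpha_j-\alpha_k=0$ is mixed. This proves the first assertion. A sublattice of $\ZZ^s$ of rank at least two contains a non-zero vector whose coordinates sum to zero, and such a vector is mixed. This proves the second one.
\end{proof}

Let $\GG_m$ act on $G$ by the rule
$$
\tau\cdot(\exp(X)\,l)=\exp(\tau X)\,l,\qquad X\in\uu,\ l\in L.
$$
This action commutes with the action of $L\times L$. On the big cell it rescales $X$ and does not change $n^-$, $t$, $n$. For $G=\GG_m^r\times\GG_a$ the following statement is due to Arzhantsev and Kotenkova~\cite{AK}.

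\begin{proposition} \label{pspher}
Let $M$ be a normal monoid with unit group $G$. Then the action of $\GG_m$ extends to $M$, and $M$ is a spherical $(L\times L\times\GG_m)$-variety.
\end{proposition}

\begin{proof}
Consider the Borel subgroup $B=TN^-\times TN$ of $L\times L$. By Lemma~\ref{lnomix}, the vectors $(\alpha_i,1)\in\XX(T)\oplus\ZZ$ are linearly independent. Hence $T\times T\times\GG_m$ has an open orbit on $\uu\times T$, and $B\times\GG_m$ has an open orbit on $\Omega$. It remains to prove that the subalgebra $\KK[M]\subseteq\KK[G]$ is $\GG_m$-invariant.

As an $(L\times L)$-module, $\KK[M]$ is generated by $B$-semi-invariants. So it suffices to show that the $\GG_m$-translates of a $B$-semi-invariant $F\in\KK[M]$ lie in $\KK[M]$. On $\Omega$, the function $F$ is the product of a character $\psi$ of $T$ and a polynomial in $x_1,\ldots,x_s$ whose monomials all have the same $T$-weight. If there are no non-zero relations, then this polynomial has only one term, and we are done. Otherwise let $b$ be the non-negative generator of the lattice of relations and $q=x^b$. Then
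$$
F=\psi\, x^a\,p(q)
$$
for some polynomial $p$ in one variable. Every $\GG_m$-translate of $F$ is proportional to $\psi\,x^a\,p(\tau q)$ for some $\tau\in\KK^\times$.

Let $\nu$ be the valuation of a prime divisor of $M$ lying in $M\setminus G$. It is $(G\times G)$-invariant. We claim that
\begin{equation} \label{eval}
\nu(q-\gamma)=\min\{\nu(q),0\}\quad\text{for all }\gamma\in\KK^\times.
\end{equation}
Granting this and splitting $p$ into linear factors, we get $\nu(p(\tau q))=\nu(p(q))$. So the translates of $F$, which are regular on $G$, have no poles on $M$. They lie in $\KK[M]$ by normality.

Suppose that \eqref{eval} fails. Then $\nu(q)=0$ and $\nu(q-\gamma)>0$ for some $\gamma\in\KK^\times$. Since $U$ is commutative, left multiplication by $\exp(\sigma e_j)$, $\sigma\in\KK$, acts on the big cell as
$$
X\mapsto X+\sigma\Ad(n^-)^{-1}e_j.
$$
The difference $\Ad(n^-)^{-1}e_j-e_j$ involves only weights strictly lower than $\alpha_j$ in the dominance order. In particular, $x_j$ goes to $x_j+\sigma$. Thus $\nu(x_j+1)=\nu(x_j)$, and so $\nu(x_j)\leqslant0$ for all $j$. Put $I=\{i\mid b_i>0\}$. As $b$ is non-negative and $\nu(q)=0$, we have $\nu(x_i)=0$ for all $i\in I$.

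Now take $j\in I$ such that $\alpha_j$ is minimal among the weights $\alpha_i$, $i\in I$. Then left multiplication by $\exp(\sigma e_j)$ fixes $x_i$ for all $i\in I\setminus\{j\}$. Therefore
$$
\nu\bigl(q\,(1+\sigma/x_j)^{b_j}-\gamma\bigr)>0\quad\text{for all }\sigma\in\KK.
$$
The maximal ideal of the valuation ring is a vector space over $\KK$, so it contains all coefficients of this polynomial in $\sigma$. But the leading coefficient $q/x_j^{b_j}$ has value zero. This contradiction proves~\eqref{eval}.
\end{proof}

\section{The three-dimensional case} \label{sec4}

Normal surfaces are Cohen--Macaulay, so the first counterexample may appear in dimension three. The threefold below has a torus action of complexity one. Singularities of such varieties are studied in general by Liendo and S\"uss~\cite{LS}; here a direct computation is enough.

Consider the algebra $C=\KK[z,u,v]$, the linear forms $\ell_1=u$, $\ell_2=v$, $\ell_3=u+v$, $\ell=u-v$, and the cubic form $h=\ell_1\ell_2\ell_3$. Let $\nu_i$ be the valuation that is monomial in the coordinates $z,\ell_i,\ell$ and takes the values $1,3,-1$ on them. For a non-zero form $F(u,v)$ of degree $n$ we have
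$$
\nu_i(z^jF)=j-n+4\ord_{\ell_i}F.
$$
Put $C_i=\{g\in C\mid\nu_i(g)\geqslant0\}$ and $S_0=C_1\cap C_2\cap C_3$. These algebras are graded by the pairs $(j,n)$, and $z^jF\in C_i$ if and only if $F$ is divisible by $\ell_i^{\,e}$, where
$$
e=e(j,n)=\max\{0,\lceil (n-j)/4\rceil\}.
$$

\begin{proposition} \label{pthree}
The algebra $S_0$ is the normalization of $\KK[z,zu,zv,hu,hv]$. It is not Cohen--Macaulay.
\end{proposition}

\begin{proof}
Being an intersection of $C$ with valuation rings, $S_0$ is integrally closed. It contains $S'=\KK[z,zu,zv,hu,hv]$ and has the same field of fractions. Take $z^jF\in S_0$ with $F$ of degree $n$. If $j\geqslant n$, then $z^jF\in S'$. If $j<n$, then $F^4$ is the product of $h^{n-j}$ and a form of degree $4j+(n-j)$. Hence $(z^jF)^4$ is a linear combination of products of $4j$ factors from $\{zu,zv\}$ and $n-j$ factors from $\{hu,hv\}$. So $S_0$ is integral over $S'$, which proves the first assertion.

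Consider the exact sequence of graded $S_0$-modules
$$
0\to S_0\to C\to Q\to Q'\to0,\qquad Q=C/C_1\oplus C/C_2\oplus C/C_3.
$$
In degree $(j,n)$, the middle map restricts sections of $\OOO_{\PP^1}(n)$ to a subscheme of length $3e$. Its cokernel has dimension $\max\{0,3e-n-1\}$. For $n=0$ we have $e=0$. For $2\leqslant n\leqslant4$ we have $3e\leqslant3\leqslant n+1$, and for $n\geqslant5$ we have $3e\leqslant3(n+3)/4\leqslant n+1$. For $n=1$ we have $e=0$ unless $j=0$, in which case $e=1$. Thus $Q'$ is one-dimensional.

Let $\mm\subset S_0$ be the maximal ideal spanned by the homogeneous elements of non-zero degree. It annihilates $Q'$. The element $z\ell\in\mm$ satisfies $\nu_i(z\ell)=0$ for all $i$, so it is a non-zerodivisor on $Q$, and $H^0_\mm(Q)=0$. The elements $z,hu\in\mm$ form a regular sequence on $C$, so $H^1_\mm(C)=0$. The long exact sequences of local cohomology give inclusions
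$$
Q'=H^0_\mm(Q')\hookrightarrow H^1_\mm(C/S_0)\hookrightarrow H^2_\mm(S_0).
$$
Hence $H^2_\mm(S_0)\ne0$, while $\dim S_0=3$.
\end{proof}

\begin{corollary} \label{cthree}
The variety $\Spec S_0$ is a normal commutative monoid with unit group $\GG_m\times\GG_a^2$ that is not Cohen--Macaulay.
\end{corollary}

\begin{proof}
Identify $S_0[z^{-1}]=\KK[z^{\pm1},u,v]$ with $\KK[\GG_m\times\GG_a^2]=\KK[z^{\pm1},x_1,x_2]$ by setting $u=z^3x_1$ and $v=z^3x_2$. The subalgebra $S_0$ is $\GG_m$-invariant, because it is graded. The Lie algebra of $\GG_a^2$ is spanned by the derivations $z^3\,\partial/\partial u$ and $z^3\,\partial/\partial v$. They preserve $C$ and do not decrease any $\nu_i$, so they preserve $S_0$.
\end{proof}

\section{Monoids with a given open subset} \label{sec5}

Let $G$ be any connected linear algebraic group with $\XX(G)\ne0$. Fix an admissible grading of $\uu$. We grade the algebra
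$$
P=\KK[z^{\pm1},y_1,\ldots,y_s]
$$
by the group $\ZZ\oplus\XX(T)\oplus\ZZ$, putting $\deg z=(1,0,0)$ and $\deg y_i=(0,\alpha_i,d_i)$. A finitely generated graded subalgebra $S\subseteq P$ is called a \emph{model} if $z\in S$ and $S[z^{-1}]=P$.

The open subset in the next statement has the same shape as the standard chart on a wonderful compactification~\cite{DP}. Twisting the coordinates on $U$ by powers of a character is familiar from commutative monoid structures on affine spaces~\cite{ABZ}.

\begin{proposition} \label{pmodel}
For every model $S$ there is a monoid $M$ with unit group $G$ containing an open subset isomorphic to
$$
\Spec S\times N^-\times N\times\GG_m^{\dim T-1}.
$$
\end{proposition}

\begin{proof}
The group $\XX(G)=\XX(L)$ is the annihilator of the coroots in $\XX(T)$, so it is a direct summand of $\XX(T)$. Hence there are a character $\chi$ of $G$ and a one-parameter subgroup $\lambda_0$ of $T$ with $\langle\chi,\lambda_0\rangle=1$. Let $\rho$ be the sum of the negative coroots. Then $\langle\chi,\rho\rangle=0$, and $\langle\beta,\rho\rangle<0$ for every positive root $\beta$. For a positive integer $m$ put
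$$
\lambda=\lambda_0+2m\rho,\qquad k_i=m^2d_i-m\langle\alpha_i,\rho\rangle,
$$
and embed $P$ into $\KK[\Omega]$ by
$$
z=\chi,\qquad y_i=\chi^{k_i}x_i.
$$
We have $\XX(T)=\ZZ\chi\oplus\lambda^\perp$. Thus $\KK[\Omega]=\Lambda\otimes P$, where $\Lambda$ is the tensor product of $\KK[N^-\times N]$ and the group algebra of $\lambda^\perp$. Let $R=\Lambda\otimes S$. We claim that for large $m$ the subalgebra $R$ is preserved by all derivations of $\KK[\Omega]$ coming from $\Lie(G\times G)$.

Let $\xi$ run through a basis of $\Lie G$ made of root vectors of $L$, a basis of $\Lie T$, and $e_1,\ldots,e_s$. Denote by $\xi'$ and $\xi''$ the vector fields on $\Omega$ obtained by differentiating
$$
n^-\exp(\epsilon\xi)\exp(X)\,t\,n\quad\text{and}\quad n^-\exp(X)\,t\exp(\epsilon\xi)\,n
$$
at $\epsilon=0$. Moving an infinitesimal left multiplication past $n^-$, we see that it is a $\KK[N^-]$-linear combination of the fields $\xi'$. Likewise, an infinitesimal right multiplication is a $\KK[N]$-linear combination of the fields $\xi''$. So it suffices to check that all $\xi'$ and $\xi''$ preserve $R$. They are listed below. We write $\ad\xi$ for the linear vector field on $\uu$ defined by $\xi\in\Lie L$.

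\begin{itemize}
\item[(a)] The fields $\xi'$ with $\xi\in\Lie N^-$ and $\xi''$ with $\xi\in\Lie N$ are derivations of the factor $\KK[N^-\times N]$.
\item[(b)] For $\xi\in\Lie T$, the field $\xi''$ is the invariant field on $T$ defined by $\xi$, and $\xi'=\xi''+\ad\xi$.
\item[(c)] If $\xi$ corresponds to a positive root $\beta$, then $\xi'=\ad\xi+\beta(t)^{-1}D$, where $D$ is a derivation of $\KK[N]$.
\item[(d)] If $\xi$ corresponds to a negative root $-\beta$, then $\xi''=\beta(t)^{-1}(D-\ad\xi)$, where $D$ is a derivation of $\KK[N^-]$.
\item[(e)] The field $e_i'$ is a right-invariant field on $U$, and $e_i''$ is the product of $\alpha_i(t)$ and a left-invariant field on $U$.
\end{itemize}

The fields in (a) clearly preserve $R$. A field in (b) annihilates $\KK[N^-\times N]$ and multiplies every character of $T$ by a scalar. It multiplies $y_i$ by $k_i\langle\chi,\xi\rangle$ or by $k_i\langle\chi,\xi\rangle+\langle\alpha_i,\xi\rangle$, and both expressions are linear in $\deg y_i$. So it acts by a scalar on each homogeneous component of $P$ and preserves $R$.

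For the remaining fields, note that a character $\psi$ of $T$ is the product of $z^{\langle\psi,\lambda\rangle}$ and a unit of $\Lambda$, and that
$$
x^a\frac{\partial}{\partial x_j}=z^{\,k_j-\sum_i a_ik_i}\;y^a\frac{\partial}{\partial y_j}.
$$
Thus each field in (c)--(e) is a $\Lambda$-linear combination of terms $z^\kappa D$ and $z^\kappa y^a\,\partial/\partial y_j$. Here $D$ is a derivation of $\KK[N^-\times N]$, and the pairs $(a,j)$ belong to a finite set independent of $m$. Let us compute the exponents $\kappa$. For the terms containing $D$ we get
$$
\kappa=-\langle\beta,\lambda_0\rangle-2m\langle\beta,\rho\rangle.
$$
If $\xi$ corresponds to the root $\pm\beta$, then $\ad\xi$ is a combination of fields $x_i\,\partial/\partial x_j$ with $d_j=d_i$ and $\alpha_j=\alpha_i\pm\beta$. So the other terms in (c) and (d) have
$$
\kappa=-m\langle\beta,\rho\rangle\quad\text{and}\quad\kappa=-\langle\beta,\lambda_0\rangle-m\langle\beta,\rho\rangle,
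$$
respectively. In (e) we have $\kappa=m^2(d_j-\sum_i a_id_i)+O(m)$, and the coefficient of $m^2$ is positive by Lemma~\ref{linv}. Hence all exponents tend to $+\infty$ with $m$. Since $S$ is finitely generated and $S[z^{-1}]=P$, a derivation $z^\kappa y^a\,\partial/\partial y_j$ preserves $S$ as soon as $\kappa$ is large. The claim follows.

Fix such an $m$ and put $A=\KK[G]\cap R$. This subalgebra of $\KK[G]$ is invariant under $\Lie(G\times G)$, and hence under $G\times G$. Multiplying the function $f$ of Section~\ref{sec2} by a power of $\chi$, we may assume that $f$ is a unit of $\Lambda$. Then $\chi,f\in A$. The equalities $R[\chi^{-1}]=\KK[\Omega]=\KK[G][f^{-1}]$ imply
$$
A[\chi^{-1}]=\KK[G]\quad\text{and}\quad A[f^{-1}]=R.
$$
Both right-hand sides are finitely generated. So the same two equalities hold for the subalgebra $A'\subseteq A$ generated by a sufficiently large finite-dimensional $(G\times G)$-submodule containing $\chi$ and $f$. Then $M=\Spec A'$ is a monoid with unit group $G$, and $\Spec R$ is open in $M$.
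\end{proof}

\section{Arbitrary singularities} \label{sec6}

First we place a given singularity, multiplied by a line, on a rational variety. The proof uses the Newton method in the form that underlies Tougeron's implicit function theorem~\cite{To}.

\begin{lemma} \label{lrat}
Let $Y$ be a reduced scheme of finite type and of pure dimension $d$, and let $y\in Y$ be a closed point. Then there are a non-zero polynomial $g\in\KK[q_1,\ldots,q_{d+1}]$, a finitely generated algebra $E$ with
$$
\KK[q_1,\ldots,q_{d+1}]\subseteq E\subseteq\KK[q_1,\ldots,q_{d+1}][g^{-1}],
$$
and a closed point $o\in\Spec E$ at which no $q_i$ vanishes, such that the completed local ring of $\Spec E$ at $o$ is isomorphic to $\widehat{\OOO}_{Y,y}[[\sigma]]$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine. Take a Noether normalization $A_0=\KK[q_1,\ldots,q_d]\subseteq\KK[Y]$. The total ring of fractions of $\KK[Y]$ is a finite \'etale algebra over the field of fractions of $A_0$. Let $\omega\in\KK[Y]$ be a primitive element of this algebra and $F\in A_0[w]$ be its minimal polynomial. Then $A_0[\omega]=A_0[w]/(F)$, and $F'(\omega)$ is a non-zerodivisor in $\KK[Y]$.

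Let $a_1,\ldots,a_n$ generate the $\KK$-algebra $\KK[Y]$. The polynomials
$$
p_i(w)=\Tr\bigl(a_iF(w)/(w-\omega)\bigr)
$$
have coefficients in $A_0$, and $p_i(\omega)=F'(\omega)a_i$ by Lagrange interpolation. Put $q_{d+1}=w$ and
$$
g=F'(w),\qquad \varepsilon=F(w)/g^3,\qquad b_i=p_i(w)/g,\qquad E=A_0[w,\varepsilon,b_1,\ldots,b_n].
$$

Let $\OOO'=\widehat{\OOO}_{Y,y}[[\sigma]]$. By flatness, $F'(\omega)$ is a non-zerodivisor in $\OOO'$. The substitution $w\mapsto\omega+F'(\omega)^2\sigma$ sends $g$ to the product of $F'(\omega)$ and a unit congruent to $1$ modulo $\sigma$. By Taylor's formula, it extends to a homomorphism of $A_0$-algebras $\varphi\colon E\to\OOO'$ with
$$
\varphi(\varepsilon)\equiv\sigma\pmod{\sigma^2},\qquad\varphi(b_i)\equiv a_i\pmod\sigma.
$$
Let $o\in\Spec E$ be the image of the closed point of $\Spec\OOO'$, and let $\OOO$ be the completed local ring at $o$. The congruences show that the induced map $\OOO\to\OOO'$ is surjective on cotangent spaces, so it is surjective.

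Conversely, $g$ is a non-zerodivisor in $\OOO$, and $\varepsilon$ lies in the maximal ideal of $\OOO$. We have
$$
F(w+g^2\tau)=g^3\bigl(\varepsilon+\tau+g\tau^2H(\tau)\bigr)
$$
for some $H\in A_0[w][\tau]$. By Hensel's lemma, the expression in brackets vanishes at some $\tau\in\varepsilon\OOO$. So $\widetilde\omega=w+g^2\tau$ is a root of $F$. Moreover, $F'(\widetilde\omega)\in g(1+\varepsilon\OOO)$ and $p_i(\widetilde\omega)\in g(b_i+\varepsilon\OOO)$. Hence the substitution $\omega\mapsto\widetilde\omega$ extends to a homomorphism of $A_0$-algebras $\KK[Y]\to\OOO$ that sends $a_i$ into $b_i+\varepsilon\OOO$. Since $b_i(o)=a_i(y)$, it extends further to a local homomorphism $\OOO'\to\OOO$ with $\sigma\mapsto\varepsilon$. The image contains $\varepsilon$ and, modulo $\varepsilon$, all generators of $E$. So this map is surjective too.

A surjective endomorphism of a Noetherian ring is bijective, whence $\OOO\cong\OOO'$. Adding constants to the coordinates $q_i$, we make them non-zero at $o$.
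\end{proof}

\begin{theorem} \label{tmurphy}
Let $G$ be a connected linear algebraic group with $\XX(G)\ne0$. Let $Y$ be a reduced scheme of finite type and of pure dimension $d\leqslant c(G)-2$, and let $y\in Y$ be a closed point. Then there are a monoid $M$ with unit group $G$ and a point $x\in M$ such that
$$
\widehat{\OOO}_{M,x}\cong\widehat{\OOO}_{Y,y}[[t_1,\ldots,t_{\dim G-d}]].
$$
If $Y$ is normal at $y$, then $M$ can be chosen normal.
\end{theorem}

\begin{proof}
Fix an admissible grading and keep the notation of Section~\ref{sec5}. Consider the sublattice of $\ZZ^s$ given by $\sum_i a_id_i=0$, and the sublattice of relations contained in it. Both are direct summands of $\ZZ^s$, and the smaller one has rank $k\geqslant c(G)-1\geqslant d+1$. So the group of Laurent monomials in $y_1,\ldots,y_s$ has a basis
$$
q_1,\ldots,q_k,\quad q_{k+1},\ldots,q_{s-1},\quad\eta
$$
such that $\deg q_j=0$ for $j\leqslant k$, the last component of $\deg q_j$ is zero for all $j$, and the last component of $\deg\eta$ is positive. Each $y_i$ is the product of a Laurent monomial in the $q_j$ and a power $\eta^{n_i}$ with $n_i\geqslant1$.

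Take $g$, $E$ and $o$ from Lemma~\ref{lrat}. Multiplying $g(q_1,\ldots,q_{d+1})$ by a suitable monomial, we obtain a homogeneous polynomial $F\in\KK[y_1,\ldots,y_s]$ divisible by $y_1\cdots y_s$. Then $F=\mu\,g\,\eta^n$, where $\mu$ is a Laurent monomial in the $q_j$ and $n\geqslant s\geqslant2$. Put
$$
\zeta=(g\eta)^{-1},\qquad p=zF,\qquad E'=E[q_1^{\pm1},\ldots,q_{s-1}^{\pm1},\zeta,p^{\pm1}]\subseteq P[F^{-1}].
$$
The elements $q_1,\ldots,q_{s-1},\zeta,p$ are algebraically independent. So $\Spec E'$ is the product of a neighborhood of $o$ in $\Spec E$, an affine line, and a torus. The algebra $E'$ is generated by finitely many homogeneous elements $\gamma_j$. It contains
$$
z=p\,\mu^{-1}g^{n-1}\zeta^n.
$$
Since $n\geqslant2$, it also contains $z\eta$, and hence all $z^{n_i}y_i$.

Choose $l$ so large that $p^l\gamma_j\in P$ for all $j$. The algebra $S$ generated by $z$, $p$, the elements $z^{n_i}y_i$ and the elements $p^l\gamma_j$ is a model, and $S[p^{-1}]=E'$. By Proposition~\ref{pmodel}, some monoid $M$ with unit group $G$ has an open subset that is the product of a neighborhood of $o$ and a smooth variety. This gives the required point $x$. If $Y$ is normal at $y$, then $\widehat{\OOO}_{Y,y}$ is normal, so $M$ is normal at $x$, and we may replace $M$ by its normalization.
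\end{proof}

The completed local rings of an irreducible variety are reduced and equidimensional. So these two assumptions on the singularity cannot be dropped.

\section{The general case} \label{sec7}

To transfer the threefold of Section~\ref{sec4} to an arbitrary group with a mixed relation, we need a relation compatible with the grading.

\begin{lemma} \label{lmix}
If $G$ has a mixed relation, then for some admissible grading the vectors $(\alpha_i,d_i)\in\XX(T)\oplus\ZZ$ are linearly dependent.
\end{lemma}

\begin{proof}
If $U$ is not commutative, take a standard grading. Then $[\uu_1,\uu_1]$ projects onto $\uu_2\ne0$. So $(\alpha_i,1)+(\alpha_j,1)=(\alpha_k,2)$ for some $e_i,e_j\in\uu_1$ and $e_k\in\uu_2$.

Let $U$ be commutative. Then every grading of $\uu$ by $L$-submodules in positive degrees is admissible. If the coordinates of some non-zero relation sum to zero, we put $d_i=1$ for all $i$. Assume that there is no such relation. Then the lattice of relations is generated by one mixed vector $a$ with $\sum_i a_i\ne0$. Also, the weights $\alpha_i$ are pairwise distinct, and no three of them form an arithmetic progression.

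The Weyl group of $L$ permutes the weights. So it acts on the relations preserving the sum of coordinates, and therefore it fixes $a$. Suppose that $\alpha_j=\alpha_i+\beta$ for a root $\beta$. The weights of $\uu$ lying in $\alpha_i+\ZZ\beta$ form an unbroken string, which is reversed by the reflection in $\beta$. This string consists of $\alpha_i$ and $\alpha_j$ only. Hence the reflection interchanges them, and $a_i=a_j$.

It follows that the three subspaces spanned by the vectors $e_i$ with $a_i>0$, with $a_i<0$, and with $a_i=0$ are $L$-submodules. Give them the degrees $\sum_{a_i<0}|a_i|$, $\sum_{a_i>0}a_i$, and $1$, respectively. These degrees are positive because $a$ is mixed, and $\sum_i a_id_i=0$.
\end{proof}

\begin{theorem} \label{tmain}
Let $G$ be a connected linear algebraic group with a non-trivial character. The following conditions are equivalent:
\begin{itemize}
\item[(1)] every normal monoid with unit group $G$ is Cohen--Macaulay;
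\item[(2)] every normal monoid with unit group $G$ has rational singularities;
\item[(3)] every normal monoid with unit group $G$ is spherical with respect to some connected reductive group;
\item[(4)] no linear relation among the weights of a maximal torus on the Lie algebra of the unipotent radical, listed with multiplicities, has coefficients of both signs.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{pspher} gives $(4)\Rightarrow(3)$, and the implications $(3)\Rightarrow(2)\Rightarrow(1)$ were recalled in Section~\ref{sec2}. Assume that (4) fails. We construct a normal monoid that is not Cohen--Macaulay.

Choose a grading as in Lemma~\ref{lmix}. Since all $d_i$ are positive, a linear dependence among the vectors $(\alpha_i,d_i)$ yields two non-constant monomials $m_1,m_2\in\KK[y_1,\ldots,y_s]$ that have the same degree in $P$ and involve disjoint sets of variables. We may assume that $y_1$ divides $m_1$ and $y_2$ divides $m_2$. The elements $z,m_1,m_2,y_3,\ldots,y_s$ are algebraically independent. Embed the algebra $S_0$ of Section~\ref{sec4} into $P$ by
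$$
z\mapsto z,\qquad u\mapsto m_1/z,\qquad v\mapsto m_2/z.
$$
Homogeneous elements go to homogeneous ones, so $S_0[y_1,\ldots,y_s]$ is a model. Its normalization $S$ lies in $P$, is finitely generated, and is invariant under the torus that defines the grading. So $S$ is a model as well.

Some positive powers of $y_1$ and $y_2$ lie in the normal subalgebra
$$
S_1=S_0\otimes\KK[y_3^{\pm1},\ldots,y_s^{\pm1}]\quad\text{of}\quad S_2=S[y_3^{-1},\ldots,y_s^{-1}].
$$
Hence $S_2$ is finite over $S_1$, and the trace map makes $S_1$ a direct summand of the $S_1$-module $S_2$. If $S$ were Cohen--Macaulay, then $S_2$ would be a maximal Cohen--Macaulay $S_1$-module, and so would its summand $S_1$. This contradicts Proposition~\ref{pthree}.

Thus $S$ is a normal model that is not Cohen--Macaulay. Let $M$ be the monoid given by Proposition~\ref{pmodel}. The open subset described there is normal, so it embeds as an open subset into the normalization of $M$. This normalization is the desired monoid.
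\end{proof}

\begin{corollary}
Let $G$ be a connected solvable group that is not unipotent. Then either all normal monoids with unit group $G$ are toric varieties, or one of them is not Cohen--Macaulay. For nilpotent $G$, the first possibility occurs exactly when $\dim U\leqslant1$.
\end{corollary}

\begin{proof}
Here $L=T$, so the group in Proposition~\ref{pspher} is a torus. If $G$ is nilpotent, then all weights $\alpha_i$ are zero.
\end{proof}

We close by applying the results to some familiar groups.

\begin{example}
Let $G=\GG_m\ltimes\GG_a^2$, where $\GG_m$ acts with weights $k$ and $l$. If $kl<0$, or if exactly one of $k,l$ is zero, then all normal monoids with unit group $G$ are toric. If $kl>0$ or $k=l=0$, then $G$ is the unit group of a normal three-dimensional monoid that is not Cohen--Macaulay.
\end{example}

\begin{example}
For the affine group $\mathrm{GL}_n\ltimes\KK^n$ the weights are independent. For $\GG_m\times(\mathrm{SL}_n\ltimes\KK^n)$ the relations are the multiples of $(1,\ldots,1)$. In both cases all normal monoids have rational singularities. In the second case $G$ is not spherical under $L\times L$, so the additional torus of Proposition~\ref{pspher} is needed. For $\GG_m\times(\mathrm{SO}_3\ltimes\KK^3)$ the weights are $\beta,0,-\beta$, and $(1,-1,1)$ is a mixed relation.
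\end{example}

\begin{example}
For $G=\GG_m\times\GG_a^{d+2}$ we have $c(G)=d+2$. So every normal singularity of dimension $d$ occurs, up to a smooth factor, on a normal commutative monoid of dimension $d+3$. For the group of invertible upper triangular $n\times n$ matrices we have $c(G)=(n-1)(n-2)/2$. The normal monoids with this unit group are all toric for $n\leqslant2$, and they are not all Cohen--Macaulay for $n\geqslant3$. Any given normal singularity occurs on one of them, up to a smooth factor, once $n$ is large enough.
\end{example}

\end{document}
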